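\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[The extension problem for flat affine planes]{Laguerre, Minkowski and M\"obius extensions of flat affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the extension problem for circle geometries on surfaces: every flat affine plane is a derived plane of a flat Laguerre plane, of a flat Minkowski plane and of a flat M\"obius plane. No smoothness or symmetry is assumed. The circles are obtained by an integration in which the parameter of the parallel classes replaces the derivative. We also embed the lines of any flat affine plane in an $n$--unisolvent family for each $n$, and work out the example of the Moulton plane.
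\end{abstract}
\maketitle

\section{Introduction}
A flat affine plane is an affine plane whose point set is $\R^2$ and whose lines are closed subsets homeomorphic to $\R$. Flat circle planes come in three types \cite{PS}. In a M\"obius plane the circles are Jordan curves on the sphere. In a Laguerre plane they are graphs of continuous functions on the cylinder $\Sp\times\R$, whose verticals are called generators. In a Minkowski plane they are graphs of homeomorphisms on the torus $\Sp\times\Sp$, and both verticals and horizontals are generators. Two points are parallel if they coincide or lie on a generator. The axioms of joining and touching are
\begin{itemize}
\item[(J)] Three pairwise non--parallel points lie on exactly one circle.
\item[(T)] If $P$ lies on a circle $C$, and $Q$ is neither on $C$ nor parallel to $P$, then exactly one circle through $P$ and $Q$ meets $C$ only in $P$.
\end{itemize}
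The points not parallel to $P$, with the circles through $P$ and the generators missing $P$, form a flat affine plane, the derived plane at $P$.

The extension problem asks which affine planes arise as derived planes. It is classical for finite planes \cite{HS}. On surfaces, the constructions known to us produce special derived planes, coming from the Moulton planes \cite{Har} or from convex curves and their images under a group \cite{Ew,AG,LP,Ho}; see \cite{PS} for a survey. We know of no earlier result for an arbitrary flat affine plane, of any of the three types. The closest work is that of Polster \cite{P1,P2}, from which we take the idea of integrating a family of functions and counting intersections by Rolle's theorem. He uses the ordinary integral, and the given plane reappears as the derivative of the circle plane, which is different from being a derived plane.

We show that every flat affine plane has extensions of all three types. Its parallel classes form a one--parameter family of foliations, and in Section \ref{sec_int} we use the parameter of this family to define primitives. In Section \ref{sec_lag} we integrate polynomials and obtain Laguerre planes (Theorem \ref{th_lag}). In Section \ref{sec_min} slopes with a pole give Minkowski planes (Theorem \ref{th_min}). In Section \ref{sec_mob} we integrate trigonometric polynomials on the cylinder of oriented lines and obtain M\"obius planes (Theorem \ref{th_mob}). We end with two examples.

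\section{Integration over a flat affine plane}\label{sec_int}
Let $\A$ be a flat affine plane. We use the following standard facts (\cite[\S\S31, 32]{CPP}, \cite[Chapter 2]{PS}). Joining, intersecting and drawing parallels are continuous operations. Any two parallel classes can be taken as the verticals and horizontals of coordinates $(x,y)$. The non--vertical classes can be labelled by a slope $s\in\R$, with $s=0$ for the horizontals. The line of slope $s$ through $(x_0,y_0)$ is the graph of
\[
x\longmapsto \Phi_s(x_0,y_0;x),
\]
where $\Phi$ is continuous in all its variables. It is an increasing homeomorphism of $\R$ in $y_0$. In $s$ it is a homeomorphism of $\R$, increasing if $x>x_0$ and decreasing if $x<x_0$.

We shall integrate both on $\A$ and on its space of oriented lines, so we make a general definition. A function \emph{crosses upwards} at a zero if it is negative just before it and positive just after it. A \emph{slope structure} is a pair of continuous functions $\gamma,\sigma$ on $\R\times\R^2$. We call the graph of $\gamma(\cdot,q)$ the \emph{test curve} $q$, and $\sigma(t,q)$ its slope at $t$. We require:
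\begin{itemize}
\item[(A1)] The map $(t,q)\mapsto(t,\gamma(t,q),\sigma(t,q))$ is a homeomorphism of $\R^3$.
\item[(A2)] If $\gamma(t,q)=\gamma(t,q')$ and $\sigma(t,q)>\sigma(t,q')$, then $\gamma(\cdot,q)-\gamma(\cdot,q')$ crosses upwards at $t$.
\item[(A3)] $\R$ is divided into intervals of equal length, called cells, with the following property. Let $t$ lie in a closed cell $D$, let $q$ be the test curve through $(t,y)$ with slope $s$ there, and let $s\to\pm\infty$. Then $\sigma(\cdot,q)\to\pm\infty$ on $D$, uniformly for $t\in D$ and bounded $y$. Moreover $\gamma(t',q)\to\pm\infty$ for fixed $t'>t$ in $D$.
\end{itemize}
The non--vertical lines of $\A$ form a slope structure with $\sigma=s$.

Let $g$ be continuous on an interval. A continuous function $f$ is a \emph{primitive} of $g$ if, whenever $f(t)=\gamma(t,q)$ and $g(t)\neq\sigma(t,q)$, the difference $f-\gamma(\cdot,q)$ crosses at $t$, upwards if $g(t)>\sigma(t,q)$ and downwards otherwise. Each test curve is a primitive of its own slope. The definition gives a barrier principle, valid also with the signs reversed:
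\begin{itemize}
\item[(B)] On an interval where $g>\sigma(\cdot,q)$, the function $f-\gamma(\cdot,q)$ has at most one zero, and crosses upwards there.
\end{itemize}
For the lines of $\A$ it implies the mean value property
\begin{equation}\label{mv}
m\le g\le M\quad\Longrightarrow\quad\mbox{every chord of $f$ has slope in $[m,M]$}.
\end{equation}
In particular the primitives of constants are the lines.

\begin{lemma}\label{compact}
Let $J$ be a compact interval.

{\rm(a)} Let $f_n$ be primitives of uniformly bounded functions $g_n$ on $J$, with $f_n(t_n)$ bounded for some $t_n\in J$. Then a subsequence converges uniformly. The limit is a primitive of $g$ on every relatively open subinterval where $g_n\to g$ locally uniformly.

{\rm(b)} A continuous function on $J$ has a primitive through each point of $J\times\R$.
\end{lemma}
\begin{proof}
(a) Let $|g_n|\le M$. By (A3), through a point of the graph of $f_n$ there pass two test curves whose slopes are $>M$ and $<-M$ on its cell. They can be chosen in a compact set if the point stays bounded. By (B) they trap $f_n$. Proceeding cell by cell, we see that the sequence is bounded and equicontinuous.

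Let $f$ be a limit, with $f(t)=\gamma(t,q)$ and $g(t)>s>\sigma(t,q)$. Let $q_n$ be the test curve through $(t,f_n(t))$ with slope $s$, and let $q'=\lim q_n$. On a fixed neighbourhood of $t$ we have $g_n>\sigma(\cdot,q_n)$ for large $n$. Hence $f\ge\gamma(\cdot,q')$ just after $t$, and $f\le\gamma(\cdot,q')$ just before $t$. By (A2), $f-\gamma(\cdot,q)$ crosses upwards. The other case is symmetric.

(b) Subdivide $J$ finely. Starting from the given point, follow on each piece the test curve whose initial slope is the value of $g$ there. While this broken curve stays in a given bounded set, its slope is uniformly close to $g$. Principle (B) holds for broken curves, so the proof of (a), with $M=\max|g|+1$, shows that they remain bounded and that a subsequence converges to a primitive.
\end{proof}

Call $g$ \emph{regular} if two of its primitives on a subinterval which agree at one point coincide. The graphs of the primitives of a regular function foliate the strip over its domain. By Lemma \ref{compact} they depend continuously on the initial point and on $g$, as $g$ varies among regular functions.

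\begin{lemma}\label{rolle}
Let $f,\tilde f$ be primitives of $g,\tilde g$ on an interval $L$, with $g$ regular. If $\tilde g>g$ except at finitely many points, then $\tilde f-f$ has at most one zero in $L$. It is negative before this zero and positive after it.
\end{lemma}
\begin{proof}
Let $b(t,y)$ be the value at a fixed base point of the primitive of $g$ through $(t,y)$. This function is continuous, and strictly increasing in $y$. Where $\tilde g(t)>g(t)$, comparison with a test curve of intermediate slope shows that $\tilde f$ crosses the primitive of $g$ through $(t,\tilde f(t))$ upwards. So $b(t,\tilde f(t))$ is strictly increasing between the exceptional points, and by continuity on all of $L$. Finally $b(t,f(t))$ is constant.
\end{proof}
In particular Rolle's theorem holds: $\tilde g-g$ has a zero strictly between any two zeros of $\tilde f-f$.

\begin{lemma}\label{proper}
Let $f_n$ be primitives of $g_n$ on $[t_1,t_2]$, with $f_n(t_1)$ and $f_n(t_2)$ bounded. If $|g_n|\to\infty$ uniformly on a subinterval, then $\max g_n\to+\infty$ and $\min g_n\to-\infty$.
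\end{lemma}
\begin{proof}
Suppose that $g_n\ge-M$ along a subsequence. Then $g_n\to+\infty$ on an interval $[t_1',t_2']$ inside a cell. Barriers of slope $<-M$ bound $f_n(t_1')$ from below and $f_n(t_2')$ from above. Barriers of large positive slope starting over $t_1'$ give $f_n(t_2')\to\infty$, by (A3). This is a contradiction, and the case $g_n\le M$ is symmetric.
\end{proof}

\subsubsection*{Generic uniqueness}
The plane $\A$ is only continuous, so there is no Lipschitz condition to give uniqueness of primitives. We obtain it by relabelling the slopes. The argument is in the spirit of Orlicz's theorem on generic uniqueness for ordinary differential equations \cite{Or}.

\begin{lemma}\label{baire}
Let $N\subset\R$ be closed, discrete and unbounded in both directions, and let $H_0$ be an increasing homeomorphism of $\R$. There is an increasing homeomorphism $H$, equal to $H_0$ on $N$, such that $H\circ u$ is regular over $\A$ for every polynomial $u$.
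\end{lemma}
\begin{proof}
Let $X$ be the set of continuous non--decreasing functions equal to $H_0$ on $N$. It is completely metrisable under locally uniform convergence. For rational $t<t'$ the condition $H(t)<H(t')$ is open. It is also dense, as $X$ is convex and contains $H_0$.

Fix $\epsilon>0$, a compact interval $J$, and a compact set $K$ of triples $(u,x_0,y_0)$, where $x_0\in J$ and $u$ is a non--constant polynomial of bounded degree. Let $Y\subset X$ consist of those $H$ such that, for some triple in $K$, two primitives of $H\circ u$ on $J$ through $(x_0,y_0)$ are at uniform distance at least $\epsilon$. By Lemma \ref{compact}, $Y$ is closed.

We claim that $Y$ has empty interior. Given $H\in X$, choose a closed discrete set $\{t_j\}\supset N$ such that $H$ oscillates little between consecutive points. Let $G$ be the step function equal to $H(t_j)$ at the points nearest to $t_j$. Replacing its jumps by linear pieces of width at most $\delta$ gives functions $H_\delta\in X$, all close to $H$. Suppose that $H_\delta\in Y$ for a sequence $\delta\to0$. Lemma \ref{compact} yields a triple in $K$ and two continuous limit functions through $(x_0,y_0)$, at distance at least $\epsilon$. The polynomial $u$ hits the jump points of $G$ only finitely many times on $J$. Between these times both limits are primitives of the same constant, and so are lines of the same slope. Hence they coincide, which proves the claim.

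Countably many choices of $(\epsilon,J,K)$ cover all non--constant $u$, and constants are regular by (\ref{mv}). Baire's theorem completes the proof.
\end{proof}

\section{Unisolvent families and Laguerre planes}\label{sec_lag}
We first fix the values of $H$ at the nodes $\pm n$ and $\pm(n+1/n)$, $n\ge2$. Put $s_2=1$. Given $s_n$, let $R_n$ bound $|\Phi_s(0,c;x)|$ for $|s|\le s_n$, $|c|\le n$ and $|x|\le n^2$. Choose $s_n'>s_n$ larger than the absolute value of the slope of any line joining two points of $[-n^2,n^2]\times[-R_n,R_n]$ whose abscissae differ by at least $1/n$. Put $s_{n+1}=s_n'+1$. Let $H$ be given by Lemma \ref{baire}, with
\[
H(\pm n)=\pm s_n,\qquad H(\pm(n+1/n))=\pm s_n'.
\]
Let $\mathcal F_k$ be the set of primitives on $\R$ of the functions $H\circ p$, where $p$ is a polynomial of degree at most $k-2$. Thus $\mathcal F_2$ consists of the non--vertical lines.

\begin{theo}\label{th_uni}
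Each $\mathcal F_k$, $k\geq2$, is $k$--unisolvent: for any $x_1<\dots<x_k$ the map $f\mapsto(f(x_1),\dots,f(x_k))$ is a bijection $\mathcal F_k\to\R^k$.
\end{theo}
\begin{proof}
In the parameters $(p,f(x_1))\in\R^k$ the map is continuous. It is injective by Rolle's theorem. Suppose that the values stay bounded along a sequence with $\|p\|\to\infty$. We may assume that $p/\|p\|$ converges, so $|p|\to\infty$ on a subinterval of each $[x_i,x_{i+1}]$. By Lemma \ref{proper}, $p$ changes sign in each of these $k-1$ intervals, which is impossible. So the map is proper, and by invariance of domain it is onto.
\end{proof}
The level sets of the evaluations $f\mapsto f(x)$ therefore form a one--parameter family of foliations of $\mathcal F_k$, any $k$ of which give global coordinates. This is a topological counterpart of a Veronese web \cite{GZ}.

\subsubsection*{Behaviour at infinity}
Let $f,\tilde f\in\mathcal F_3$ correspond to $p,\tilde p$. We claim that
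\begin{equation}\label{catch}
\begin{aligned}
p>\tilde p\mbox{ near }+\infty\quad&\Longrightarrow\quad f>\tilde f\mbox{ near }+\infty,\\
p>\tilde p\mbox{ near }-\infty\quad&\Longrightarrow\quad f<\tilde f\mbox{ near }-\infty.
\end{aligned}
\end{equation}
If both polynomials are constant, this says that lines of different slopes cross. Otherwise $p\to+\infty$ or $\tilde p\to-\infty$ at the end in question. The conditions at the nodes are invariant under the reflections $x\to-x$ and $y\to-y$. So we may assume that $p\to+\infty$ as $x\to+\infty$, and that $p\ge\tilde p+\epsilon$ for large $x$.

Define $x',x''$ by $p(x')=n+1/n$ and $p(x'')=n+\epsilon$. For large $n$ we have $0<x'<x''\le n^2$ and $x''-x'\ge1/n$. Moreover $p\ge-n$ on $[0,x']$ and $\tilde p\le n$ on $[0,x'']$. By (\ref{mv}), $f(x')\ge-R_n$ and $\tilde f(x'')\le R_n$. On $[x',x'']$ the function $f$ is increasing with slope at least $s_n'$, so $f(x'')>R_n\ge\tilde f(x'')$. Lemma \ref{rolle} now gives (\ref{catch}).

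\subsubsection*{The Laguerre plane}
Write $\Sp=\R\cup\{\infty\}$. To a primitive $f$ of $H(ax+b)$ we assign the circle
\[
\mathrm{graph}(f)\cup\{(\infty,a)\}\subset\Sp\times\R.
\]
Consider the circles through a finite point $(x_0,y_0)$ with $p=p_0+a(x-x_0)$, where $p_0$ is fixed. For finite $x_1\ne x_0$ the map
\begin{equation}\label{pencil}
a\longmapsto f(x_1)
\end{equation}
is strictly increasing by Lemma \ref{rolle} and proper by Lemma \ref{proper}. So it is a homeomorphism of $\R$.

Take $x_0=y_0=p_0=0$, and let $a(x,y)$ be the parameter of the member of this pencil through $(x,y)$, $x\neq0$. Replace the ordinate $y$ by $(1-\chi(x))y+\chi(x)a(x,y)$, where $\chi:\R\to[0,1]$ is continuous, vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. This is a homeomorphism of $\R^2$ preserving each vertical. By (\ref{catch}), along a circle with leading coefficient $a$ the new ordinate tends to $a$ as $x\to\pm\infty$. Thus all circles become graphs of continuous functions on $\Sp$.

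For three finite points (J) is Theorem \ref{th_uni}. If one point is $(\infty,a)$, fix $a$ and $f(x_1)$. Then $b\mapsto f(x_2)$ is a bijection, again by Lemmas \ref{rolle} and \ref{proper}.

To verify (T), consider two distinct circles through a finite point with abscissa $x_0$. If $p(x_0)\ne\tilde p(x_0)$ they cross there, and being closed graphs they meet again. If $p(x_0)=\tilde p(x_0)$, then $a\neq\tilde a$, and by Rolle's theorem they do not meet again. So the touching pencils are those in (\ref{pencil}), and exactly one member passes through each non--parallel point. Two circles through $(\infty,a)$ with different $b$ have a finite common point by (\ref{catch}). Those with the same $b$ foliate $\R^2$. This gives (T) at infinity.

The circles through $(\infty,0)$ are the non--vertical lines of $\A$. This proves
\begin{theo}\label{th_lag}
Every flat affine plane is a derived plane of a flat Laguerre plane. Any of its parallel classes can be prescribed as the class of generators.
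\end{theo}

\section{Slopes with a pole and Minkowski planes}\label{sec_min}
Graphs of homeomorphisms of $\Sp$ with opposite orientations meet exactly twice, and three non--parallel points determine the orientation of a circle through them. So the two halves of a Minkowski plane can be constructed independently, as is well known \cite[Chapter 4]{PS}. The reflection $y\to-y$ exchanges them. It suffices to construct the increasing circles, in such a way that those through $(\infty,\infty)$ are the lines of positive slope.

Let $u$ be a non--zero polynomial of degree at most one, and let $u(\infty)$ denote the coefficient of $x$. Then $u$ has exactly one zero on $\Sp$, which we call the \emph{pole}. Let $I_u$ be its complement. Given a function $H$ on $(0,\infty)$, a \emph{$u$--curve} on an arc $J\subset I_u$ is a continuous function $J\to\R$ which is a primitive of $H(|u|)$ on each component of $J\cap\R$.

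We impose two conditions on $H$. For $n\ge3$ put $t_n=2^{-n}$ and $t_n'=(1-1/n)t_n$. Start with $s_3=1$. Let $\rho_n\ge n$ bound $|\Phi_s(x_0,y_0;x)|$ for $0\le s\le s_n$ and $|x_0|,|y_0|,|x|\le n$. Let $s_n'>s_n$ exceed the slope of any line joining two points of $[-n,n]\times[-\rho_n,\rho_n]$ whose abscissae differ by at least $t_n/n$, and put $s_{n+1}=s_n'+1$.

Next, let $R_n\ge n$ bound $|\Phi_s(x_0,y_0;x)|$ for $0\le s\le n$, $|x_0|,|y_0|\le n$ and $|x|\le n+1$. Choose a strictly decreasing sequence $0<\epsilon_n<1/n$ such that any line of slope in $[0,\epsilon_n]$ which meets $[-n-1,n+1]\times[-R_n,R_n]$ varies by at most $2^{-n}$ on $[-n-1,n+1]$. Let $X'$ be the set of continuous non--increasing functions $H\ge0$ with
\[
H(t_n)=s_n,\quad H(t_n')=s_n'\quad(n\ge3),\qquad H(\sqrt n)\le\epsilon_n\quad(n\ge1).
\]

\begin{lemma}\label{curves}
There is a strictly decreasing $H\in X'$ with the following properties.

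{\rm(i)} Exactly one $u$--curve passes through each point of $I_u\times\R$. With the value $\infty$ at the pole it is an increasing homeomorphism of $\Sp$, which depends continuously on $u$ and on the point.

{\rm(ii)} For $\lambda>1$, every $u$--curve meets every $\lambda u$--curve over $I_u$.

{\rm(iii)} Let $J\subset\Sp$ be a compact arc, and suppose that
\begin{equation}\label{lower}
|u_j(x)|\ge c(1+|x|)\quad\mbox{on }J\cap\R
\end{equation}
for some $c>0$, with the poles outside $J$. Suppose that $|u_j|\to\infty$ locally uniformly off a finite set. Then a sequence of $u_j$--curves which is bounded at one point of $J$ has oscillation on $J$ tending to zero.
\end{lemma}
\begin{proof}
We first extend Lemma \ref{compact}(a) to arcs containing $\infty$. Consider $u_j$--curves $f_j$ for functions $H_j\in X'$, subject to (\ref{lower}) and bounded at one point. Their slopes are bounded by a constant $M$, and by $\epsilon_n$ for $|x|\ge n\geq c^{-2}$. So for large $n$:
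\begin{itemize}
\item[$(*)$] if $|f_j|\le R_n$ at a point of $[n,n+1]$ or of $[-n-1,-n]$, then $f_j$ varies by at most $2^{-n}$ on that interval.
\end{itemize}
Suppose that $f_j$ is bounded at a point of a fixed bounded interval. By (\ref{mv}), $|f_j|\le R_n$ for $|x|\le n+1$ on that component of $J\cap\R$, for all large $n$. Then $(*)$ gives a uniform bound up to $\infty$. Suppose instead that $|f_j|\le B$ at a point near or at $\infty$. Since $R_n\geq n$, repeated use of $(*)$ gives $|f_j|\le B+1$ on a fixed neighbourhood of $\infty$ in $J$. Hence the $f_j$ are uniformly bounded on $J$. They are equicontinuous at $\infty$ by $(*)$, and elsewhere by Lemma \ref{compact}.

This proves (iii) for every $H\in X'$, as any limit is a primitive of $0$. It also gives existence of $u$--curves, by approximating $H$ with elements of $X'$ which vanish for large $t$.

For uniqueness we repeat the proof of Lemma \ref{baire} in $X'$, which is closed, convex and contains a strictly decreasing function. Now $J$ is a compact arc and $K$ a compact set of data with $u$ non--constant and $J\subset I_u$. The set $Y$ is closed by the compactness just proved. In the density argument we include $t_n$, $t_n'$ and $\sqrt n$ among the $t_j$, and take the step function to vanish for large $t$. The limit curves are then broken lines with finitely many pieces, horizontal near $\infty$, and so are determined by one point. This gives a strictly decreasing $H$ for which $u$--curves are unique. They are strictly increasing because $H>0$.

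For constant $u$ the curves are lines, and the remaining assertions about a single $u$ are clear. Let $u=k(x-a)$ with $k>0$, let $f$ be a $u$--curve and $\tilde f$ a $\lambda u$--curve, and fix $x_0<a$. For large $n$ define $x_0<x'<x''<a$ by $|u(x')|=t_n'$ and $|u(x'')|=t_n/\lambda$. Then $x''-x'\ge t_n/n$. The slope of $\tilde f$ on $[x_0,x'']$ is at most $s_n$, so $\tilde f(x'')\le\rho_n$. On the other hand $f(x')\ge f(x_0)\ge-\rho_n$, and the slope of $f$ on $[x',x'']$ is at least $s_n'$. Hence
\[
f(x'')>\rho_n\ge\tilde f(x'').
\]
The reverse inequalities, with $-\rho_n$, hold at points just to the right of $a$. So $f$ maps $I_u$ onto $\R$, and $f-\tilde f$ changes sign on $I_u$, which is (ii).

Finally, compactness and uniqueness give continuous dependence locally uniformly on $I_u$. For homeomorphisms of the circle this implies uniform convergence.
\end{proof}

\begin{theo}\label{th_min}
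Every flat affine plane is a derived plane of a flat Minkowski plane. Any two of its parallel classes can be prescribed as the classes of generators.
\end{theo}
\begin{proof}
The increasing circles are the graphs in Lemma \ref{curves}(i). Those through $(\infty,\infty)$ have constant $u$ and are the lines of positive slope. The proof of Lemma \ref{rolle} applies to arcs through $\infty$.

\emph{Intersections.} Let $f\ne\tilde f$ be a $u$--curve and a $\tilde u$--curve. Suppose first that $u,\tilde u$ are proportional, so that the circles meet at the common pole. If $|u|=|\tilde u|$ there is no other intersection. Otherwise there is exactly one, by (ii) and Lemma \ref{rolle}.

If $u,\tilde u$ are independent, the poles divide $\Sp$ into two open arcs. Points from different arcs occur in opposite orders in $I_u$ and $I_{\tilde u}$. As both functions are increasing, all intersections lie over one arc. On it $|u/\tilde u|$ is strictly monotone and equals $1$ at a single point $\xi$. By Lemma \ref{rolle} there are at most two intersections, and an intersection at $\xi$ is the only one. At any other intersection the circles cross. The corresponding fixed point of $f^{-1}\tilde f$ is then attracting or repelling, so there is a second one.

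\emph{Touching.} At $P=(a,\infty)$ two circles touch if and only if $|u|=|\tilde u|$, and (T) follows from (i). Let $P=(x_0,y_0)$ with $y_0$ finite, and normalise $u(x_0)>0$. The touching pencil consists of the $(u+\kappa v)$--curves $f_\kappa$ through $P$, where $\kappa\in\R$ and $v$ is a fixed polynomial with pole $x_0$. For $x_1\ne x_0$ the map $\kappa\mapsto f_\kappa(x_1)\in\Sp\setminus\{y_0\}$ is continuous and injective. As $\kappa\to\pm\infty$ the pole approaches $x_0$ from one side. Property (iii) applies to the arc which leaves $x_0$ on the other side and ends at $x_1$. It gives $f_\kappa(x_1)\to y_0$. So the map is proper and hence bijective, which is (T).

\emph{Joining.} Uniqueness has been shown. Of three non--parallel points one, say $P=(x_0,y_0)$, has both coordinates finite. Let $x_1,x_2$ be the other abscissae. The circles through $P$ are parametrised by the half--plane $\{u: u(x_0)>0\}$. Evaluation at $x_1,x_2$ maps it continuously and injectively into the connected open set of pairs $(y_1,y_2)$ such that $(y_0,y_1,y_2)$ has the cyclic order of $(x_0,x_1,x_2)$. By invariance of domain it suffices to show that this map is proper.

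Let $(f_j(x_1),f_j(x_2))$ converge to such a pair. We may assume that $y_1$ is finite. If $u_j$ has no convergent subsequence in the half--plane, then a subsequence falls into one of three cases.

If $\|u_j\|\to\infty$, let $u_j/\|u_j\|\to v$. Two of the $x_i$ lie in $I_v$, and at least one of the corresponding $y_i$ is finite. By (iii) these two $y_i$ are equal, a contradiction.

If $u_j\to0$, take a small interval around $x_0$ which misses $x_1$. The slopes on it tend to infinity uniformly, so for large $j$ its image under $f_j$ contains any given bounded interval. It then contains $f_j(x_1)$, contradicting injectivity.

If $u_j\to u\ne0$ with $u(x_0)=0$, then by (i) $f_j$ converges to the $u$--curve through $(x_1,y_1)$. This curve takes the value $\infty$ at $x_0$, whereas $f_j(x_0)=y_0$.
\end{proof}

\section{Oriented lines and M\"obius planes}\label{sec_mob}
The circles of a M\"obius plane have to close up inside $\A$. We describe them by their tangent lines, and use one coefficient of the integrand to enforce the closure.

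Label the directions of oriented lines by $\theta\in\R/2\pi\mathbb Z$, so that the slope is $\tan\theta$, the direction $0$ points to the right and $\pi/2$ points up. Put $e_\theta=(\cos\theta,\sin\theta)$. Along a line of direction $\theta$ each coordinate is constant if the corresponding component of $e_\theta$ vanishes. Otherwise it runs monotonically through $\R$, with the sign of that component. So the Euclidean product $\langle\cdot,e_\theta\rangle$ increases along the line from $-\infty$ to $+\infty$.

Define $\gamma(\theta,q)$ by requiring that the line of direction $\theta$ through $q$ contains the point $\gamma(\theta,q)\,e_{\theta-\pi/2}$. This continuous function increases as the line moves to its right, and $\gamma(\theta,\cdot)$ is monotone along every line. If $\psi$ is the direction from $q$ to $r\ne q$, then
\begin{equation}\label{half}
\gamma(\theta,r)>\gamma(\theta,q)\quad\Longleftrightarrow\quad\psi<\theta<\psi+\pi,
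\end{equation}
with equality only at the two ends.

Let $X''$ be the set of continuous non--decreasing maps $\phi:\R\to\R$ which fix the multiples of $\pi/4$ and satisfy $\phi(\theta+\pi)=\phi(\theta)+\pi$. For $\phi\in X''$ put $\sigma(\theta,q)=\langle q,e_{\phi(\theta)}\rangle$. Then $(\gamma,\sigma)$ is a slope structure whose test curves are the points of $\A$. Indeed, $\sigma(\theta,\cdot)$ increases through $\R$ along each line of direction $\theta$, which with (\ref{half}) gives (A1) and (A2). The cells are the octants. On $[0,\pi/4]$, for instance, a point moving forwards along a line has $x\to+\infty$ and $y$ bounded below, and it crosses all lines of any other direction. This gives (A3). The barriers in Lemma \ref{compact} can be chosen independently of $\phi$, so that lemma also holds when $\phi$ varies with $n$.

Let $\mathcal T$ be the span of $1,\cos\theta,\sin\theta$. There is a homeomorphism $\phi\in X''$ such that $w\circ\phi$ is regular for all $w\in\mathcal T$. To see this, repeat the proof of Lemma \ref{baire} in $X''$, with compact sets of data $(w,\theta_0,y_0)$. On an interval where the step function replacing $\phi$ is constant, both $w\circ\phi$ and the slopes of all test curves are constant. By (B) a primitive on this interval is a test curve, and is determined by one point. So the limit functions again coincide.

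We now relabel the directions by $\phi$. Then $\sigma(\theta,q)=\langle q,e_\theta\rangle$ belongs to $\mathcal T$, and every $w\in\mathcal T$ is regular.

\subsubsection*{Periodic primitives}
Let $\mathcal H$ be the set of $2\pi$--periodic primitives of elements of $\mathcal T$. It contains the functions $\gamma(\cdot,q)$. If $h\in\mathcal H$ is a primitive of $w$, its \emph{contact point} $c(\theta)$ is defined by
\[
\gamma(\theta,c(\theta))=h(\theta),\qquad\sigma(\theta,c(\theta))=w(\theta).
\]
A non--zero element of $\mathcal T$ either has two simple zeros, or has at most one zero and does not change sign. Applying Lemma \ref{rolle} to $\tilde w-w$ we find
\begin{itemize}
\item[(Z)] Distinct $h,\tilde h\in\mathcal H$ agree at most twice on the circle. If they agree at $\theta$ and $c(\theta)=\tilde c(\theta)$, they agree nowhere else. If they agree at $\theta$ and $c(\theta)\ne\tilde c(\theta)$, they cross there.
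\end{itemize}

Fix $q$ and $\theta_0$. The elements of $\mathcal H$ with $c(\theta_0)=q$ satisfy $h(\theta_0)=\gamma(\theta_0,q)$ and
\begin{equation}\label{force}
w=\sigma(\cdot,q)+\alpha\sin(\theta-\theta_0)+\beta\,(1-\cos(\theta-\theta_0)).
\end{equation}
For fixed $\alpha$, the value of the primitive at $\theta_0+2\pi$ is a strictly increasing and proper function of $\beta$, by Lemmas \ref{rolle} and \ref{proper}. So exactly one $\beta$ makes it periodic, and this $\beta$ depends continuously on $(\theta_0,\alpha)$. Denote the resulting function by $h_{\theta_0,\alpha}$. Note that $h_{\theta_0,0}=\gamma(\cdot,q)$.

For $\theta_1\ne\theta_0$ the map $\alpha\mapsto h_{\theta_0,\alpha}(\theta_1)$ is injective by (Z). It is increasing, as one sees from (\ref{force}) just after $\theta_0$. It is also proper. Otherwise, for some large $|\alpha|$, Lemma \ref{proper} would give a zero of $w-w(\theta_0)$ inside each of the two arcs between $\theta_0$ and $\theta_1$, making three zeros in all. Thus it is an increasing homeomorphism of $\R$.

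If $h\in\mathcal H$ is not a test curve, then by (Z) the function $h-\gamma(\cdot,c(\theta))$ vanishes only at $\theta$. By continuity its sign does not depend on $\theta$. Call $h$ \emph{positive} if this sign is positive; in (\ref{force}) this means $\alpha>0$. For positive $h$ the map $\theta\mapsto c(\theta)$ is injective, and we call its image $C_h$ an \emph{oval}. The line of direction $\theta$ through $c(\theta)$ is the \emph{tangent} there, and the rest of the oval lies strictly to its left. By (Z), $C_h$ is the zero set of
\[
m_h(r)=\max_\theta\,\bigl(\gamma(\theta,r)-h(\theta)\bigr).
\]
The set $\{m_h\le0\}$ is convex in $\A$.

\begin{theo}\label{th_mob}
Every flat affine plane $\A$ is a derived plane of a flat M\"obius plane. The circles on $\R^2\cup\{\infty\}$ can be taken to be the ovals $C_h$ and the lines of $\A$ completed by $\infty$.
\end{theo}
\begin{proof}
\emph{Intersections.} Let $r_i=c(\theta_i)$ be two or three distinct points of $C_h$. Then $\theta_i$ lies in
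\[
J_i=\{\theta:\gamma(\theta,r_i)>\gamma(\theta,r_j)\mbox{ for all }j\ne i\}.
\]
By (\ref{half}) these sets are disjoint arcs. For three collinear points the middle one would have $J_i$ empty, so a line meets an oval at most twice. A line of direction $\psi$ through $c(\theta)$, other than the tangent, separates $c(\psi)$ from $c(\psi+\pi)$. So it meets the oval exactly twice.

Suppose that the $r_i=\tilde c(\tilde\theta_i)$ also lie on another oval $C_{\tilde h}$. The function $h-\tilde h$ is $\le0$ at $\theta_i$ and $\ge0$ at $\tilde\theta_i$, so it has a zero in each $J_i$. By (Z) there are at most two common points, and only one if $\theta_1=\tilde\theta_1$. If $\tilde\theta_1=\theta_1+\pi$, the ovals lie on opposite sides of their common tangent, and again meet only once.

Now suppose that the tangents at $r_1$ are different, and that $r_1$ is the only common point. Then $m_{\tilde h}$ has constant sign on $C_h\setminus\{r_1\}$. This sign is positive, because $h(\tilde\theta_1)>\tilde h(\tilde\theta_1)$. Similarly $m_h>0$ on $C_{\tilde h}\setminus\{r_1\}$. Take a ray from $r_1$ with direction in $(\theta_1,\theta_1+\pi)\cap(\tilde\theta_1,\tilde\theta_1+\pi)$. It meets both ovals again, and by convexity the nearer of the two points has $m_h\le0$ and $m_{\tilde h}\le0$. This is a contradiction.

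Thus two circles have at most two common points. They touch at a finite point if and only if they have the same tangent there, a line being its own tangent.

\emph{Touching.} At $\infty$, (T) is the parallel axiom. Let $q$ be finite, and let $r$ lie strictly to the left of the line of direction $\theta$ through $q$. Write $m(\theta,\alpha,r)$ for $m_h(r)$ with $h=h_{\theta,\alpha}$. This is continuous, and positive for $\alpha=0$. As $\alpha\to\infty$, the functions $h_{\theta,\alpha}$ increase strictly to $+\infty$ away from $\theta$, while at $\theta$ they exceed $\gamma(\theta,r)$. By compactness $m<0$ for large $\alpha$. So there is a unique $\nu(\theta,r)>0$ at which $m$ vanishes, with $m>0$ before it and $m<0$ after it. Hence exactly one oval with the given tangent at $q$ passes through $r$. Points to the right are covered by the direction $\theta+\pi$. The remaining points, including $\infty$, lie on the tangent itself. This proves (T).

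\emph{Joining.} It remains to find an oval through three non--collinear finite points $q,r,r'$. The directions $\theta$ for which both $r$ and $r'$ lie to the left of the line through $q$ form an open arc. On it $\nu(\theta,r)$ and $\nu(\theta,r')$ are continuous. At one end of the arc the line passes through $r$, while $r'$ is still to its left. There $m(\theta,\alpha,r)>0$ for all $\alpha$, so $\nu(\theta,r)\to\infty$, whereas $\nu(\theta,r')$ stays bounded. At the other end the roles are exchanged. Hence $\nu(\theta,r)=\nu(\theta,r')$ for some $\theta$, and the corresponding oval contains all three points.
\end{proof}

Together, Theorems \ref{th_lag}, \ref{th_min} and \ref{th_mob} give
\begin{col}
For each of the three types of flat circle planes, the derived planes are, up to isomorphism, exactly the flat affine planes.
\end{col}
The extensions depend on a generic choice. We do not claim that collineations of $\A$ extend to them.

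\subsubsection*{{\bf Example. The Euclidean and Moulton planes}}
In the Euclidean plane primitives are ordinary integrals, and no relabelling is needed. The choices $H(t)=t$ in Section \ref{sec_lag} and $H(t)=t^{-2}$ in Section \ref{sec_min} give the parabolas and the hyperbolas of the classical planes. In (\ref{force}) periodicity forces $\beta=0$, and $h_{\theta_0,\alpha}$ is the support function of a round circle of radius $\alpha$.

The lines of the Moulton plane are the solutions of $y'=\mu(x,s)$, where $\mu=2s$ if $x>0$ and $s<0$, and $\mu=s$ otherwise. The primitives of a continuous function $g$ are
\[
f(x)=c+\int_0^x\mu(\xi,g(\xi))\,d\xi .
\]
Comparison with $g\pm\epsilon$ shows that there are no others, so every $g$ is regular. Since $\mu(x,s)-\mu(x,\tilde s)\ge s-\tilde s$ for $s>\tilde s$, property (\ref{catch}) holds with $H(t)=t$. Taking $g=ax+b$ we obtain a Laguerre extension of the Moulton plane in which the finite part of each circle consists of at most three arcs of parabolas or lines.

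\begin{thebibliography}{99}
\bibitem{AG} Artzy, R. and Groh, H. (1986) Laguerre and Minkowski planes produced by dilatations. J. Geom. {\bf 26}, 1--20.
\bibitem{Ew} Ewald, G. (1967) Aus konvexen Kurven bestehende M\"obiusgeometrien. Abh. Math. Sem. Univ. Hamburg {\bf 30}, 179--187.
\bibitem{GZ} Gelfand, I. M. and Zakharevich, I. (1991) Webs, Veronese curves, and bihamiltonian systems. J. Funct. Anal. {\bf 99}, 150--178.
\bibitem{Har} Hartmann, E. (1976) Moulton--Laguerre--Ebenen. Arch. Math. {\bf 27}, 424--435.
\bibitem{HS} Heise, W. and Seybold, H. (1975) Das Existenzproblem der M\"obius-, Laguerre- und Minkowski-Erweiterungen endlicher affiner Ebenen. Sitzungsber. Bayer. Akad. Wiss. Math.-Natur. Kl.
\bibitem{Ho} Ho, D. (2021) A family of flat Minkowski planes over convex functions. arXiv:2109.07772.
\bibitem{LP} L\"owen, R. and Pf\"uller, U. (1987) Two-dimensional Laguerre planes over convex functions. Geom. Dedicata {\bf 23}, 73--85.
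\bibitem{Or} Orlicz, W. (1932) Zur Theorie der Differentialgleichung $y'=f(x,y)$. Bull. Int. Acad. Polon. Sci. A, 221--228.
\bibitem{P1} Polster, B. (1995) Integrating and differentiating two-dimensional incidence structures. Arch. Math. {\bf 64}, 75--85.
\bibitem{P2} Polster, B. (1997) Flat circle planes as integrals of flat affine planes. Geom. Dedicata {\bf 67}, 149--162.
\bibitem{PS} Polster, B. and Steinke, G. (2001) {\em Geometries on Surfaces}. Cambridge University Press.
\bibitem{CPP} Salzmann, H., Betten, D., Grundh\"ofer, T., H\"ahl, H., L\"owen, R. and Stroppel, M. (1995) {\em Compact Projective Planes}. De Gruyter.
\end{thebibliography}
\end{document}
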